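# Auto-fixed subgroups of the free group of rank three, via cyclic splittings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Martino's theorem that the common fixed subgroup of any family of automorphisms of the free group of rank 3 is the fixed subgroup of one automorphism. A separate example shows that the same statement is false in rank 7 and above.

**AMS Classification** 20E05; 20E08, 20F28

**Keywords** Free group, Fixed subgroup, Cyclic splitting, Dehn twist

## 1 Introduction

Throughout, $F$ is a finitely generated free group, written $F_n$ when its rank is $n$.

**Definition 1.1** For $S\subseteq \operatorname{Aut}(F)$, put
$$\operatorname{Fix}S=\{g\in F:\ \phi(g)=g \text{ for all }\phi\in S\}.$$
As in [MV1], a subgroup of this form is called *auto-fixed*. It is called *1-auto-fixed* if $S$ can be taken to have one element.

Bestvina and Handel [BH] proved that $\operatorname{rank}(\operatorname{Fix}\phi)\le n$ for every $\phi\in\operatorname{Aut}(F_n)$. Dicks and Ventura strengthened this as follows.

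**Theorem 1.2** ([DV]) *If $\phi\in\operatorname{Aut}(F)$ and $K\le F$ is finitely generated, then $\operatorname{rank}(K\cap\operatorname{Fix}\phi)\le\operatorname{rank}(K)$.*

Martino and Ventura [MV1] conjectured that every auto-fixed subgroup is 1-auto-fixed, and Martino [M] proved this for $F_3$. His proof, the only one we know of, separates automorphisms by growth. Polynomial growth is handled with the Kolchin theorem of [BFH2] and a study of common Nielsen paths. Exponential growth is handled with relative train tracks and the attracting laminations of [BFH1].

Here we reprove Martino's theorem, as Corollary 5.4, with no discussion of growth. Call a subgroup of $F$ a *vertex group* if it is the stabiliser of a vertex in an action on a tree with cyclic edge stabilisers. We show that

* a fixed subgroup of maximal rank is a vertex group (Lemma 2.3);
* the intersection of two vertex groups is a vertex group (Proposition 3.3);
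* a vertex group which is closed under taking roots is 1-auto-fixed (Proposition 4.2).

A short reduction then shows that every auto-fixed subgroup of $F_n$ of rank at least $n-1$ is 1-auto-fixed. Apart from basic Bass–Serre theory, we quote Theorem 1.2, a theorem of Collins and Turner about one automorphism, and two results of Martino and Ventura. The proof in [M] draws on the same four sources.

Several of the ideas come from earlier work. The reduction is the first step in the proof of [M, Theorem 5.2]. The square complex of Section 3, and the collapsing of its free faces, are due to Fujiwara and Papasoglu [FP]; see also Guirardel's core [G]. They belong to the JSJ theory of Rips and Sela [RS], which has been applied to fixed subgroups in [GL] and to algebraic closures in [OV], although we use no theorem of that theory. Proposition 4.2 is a variant of the computation of fixed subgroups of Dehn twists by Cohen and Lustig [CL].

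Section 6 is independent of the rest. It gives a counterexample in rank at least 7 to the general conjecture, which is listed as open in [DeV].

## 2 Preliminaries

Trees are simplicial and actions on them have no inversions. The stabiliser of $x$ in $F$ is written $F_x$. The trivial group counts as cyclic.

**Definition 2.1** A *cyclic $F$-tree* is a tree on which $F$ acts with finite quotient and cyclic edge stabilisers. The action need not be minimal. A *vertex group* of $F$ is the stabiliser of a vertex in some cyclic $F$-tree.

We use the following standard facts of Bass–Serre theory (see [S] for background).

* Vertex groups are finitely generated, because $F$ and the edge stabilisers are.
* If all edge stabilisers are trivial, then each vertex stabiliser is a free factor of $F$.
* A cyclic group acting on a tree either fixes a vertex or acts freely, by translations, on an invariant line.

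Suppose that a finitely generated group $G$ acts on a tree. Then every finite subgraph lies in a $G$-invariant subtree with finite quotient. Indeed, enlarge the subgraph to a finite subtree $D$ which meets $sD$ for each generator $s$, and take $GD$. In particular, the subtree spanned by the orbit of a vertex has finite quotient.

A subgroup $H\le F$ is *pure* if $g^k\in H$ with $k\ge1$ implies $g\in H$. Roots in $F$ are unique, so auto-fixed subgroups are pure. Recall also that each non-trivial element of $F$ lies in a unique maximal cyclic subgroup $Z$, and that $gZg^{-1}\cap Z\ne1$ implies $g\in Z$.

Our supply of vertex groups comes from the next result, which we quote in the form given in [MV3, Theorem 1.1].

**Theorem 2.2** ([CT]) *Let $n\geq2$ and let $\phi\in\operatorname{Aut}(F_n)$ have $\operatorname{rank}(\operatorname{Fix}\phi)=n$. Then $F_n=K*\langle y\rangle$ with $y\neq 1$ and $\phi(K)=K$, and, writing $M=K\cap\operatorname{Fix}\phi$, either*

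*(i) $\operatorname{Fix}\phi=M*\langle y\rangle$, or*

*(ii) $\operatorname{Fix}\phi=M*\langle y^{-1}hy\rangle$ for some $1\ne h\in M$.*

**Lemma 2.3** *If $\phi\in\operatorname{Aut}(F_n)$ and $\operatorname{rank}(\operatorname{Fix}\phi)=n$, then $\operatorname{Fix}\phi$ is a vertex group.*

*Proof.* We show by induction that $F_n$ is an HNN extension of $\operatorname{Fix}\phi$ with finitely many stable letters, possibly none, and cyclic associated subgroups. Its Bass–Serre tree is then the required tree.

If $n=1$ then $\phi$ is the identity. Otherwise apply Theorem 2.2. The group $M=\operatorname{Fix}(\phi|_K)$ has rank $n-1$, so by induction
$$K=\langle M,\ t_1,\dots,t_s\mid t_i^{-1}a_it_i=b_i\rangle$$
with $a_i,b_i$ non-trivial elements of $M$. In cases (i) and (ii) respectively, we write $F_n=K*\langle y\rangle$ as
$$\langle M*\langle y\rangle,\ t_1,\dots,t_s\mid t_i^{-1}a_it_i=b_i\rangle,$$
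$$\langle M*\langle d\rangle,\ t_1,\dots,t_s,y\mid t_i^{-1}a_it_i=b_i,\ y^{-1}hy=d\rangle .$$
In each case the base group is $\operatorname{Fix}\phi$. ∎

## 3 Intersections of vertex groups

In this section $T$ and $T'$ are cyclic $F$-trees with chosen vertices $v$ and $v'$. We let $F$ act diagonally on the square complex $T\times T'$, so that $p=(v,v')$ has stabiliser $F_v\cap F_{v'}$. As there are no inversions, an element which preserves a cell fixes it pointwise.

Call a subcomplex of $T\times T'$ *admissible* if it contains $p$, is connected and simply connected, and is $F$-invariant with finitely many orbits of cells.

**Lemma 3.1** *There is an admissible subcomplex.*

*Proof.* For each edge $e$ of $T$, choose a non-empty $F_e$-invariant subtree $C_e\subseteq T'$ with $C_e/F_e$ finite. We make the choice on orbit representatives and put $C_{ge}=gC_e$.

If $u$ is a vertex of $T$, then $F_u$ is finitely generated and the edges at $u$ form finitely many $F_u$-orbits. So there is an $F_u$-invariant subtree $C_u\subseteq T'$, with $C_u/F_u$ finite, which contains $C_e$ for every edge $e$ at $u$. Again we choose equivariantly, and we arrange that $v'\in C_v$. Put
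$$C=\bigcup_u\,(\{u\}\times C_u)\ \cup\ \bigcup_e\,(e\times C_e).$$
This contains $p$ and is invariant, with finitely many orbits of cells. It is a graph of spaces over the tree $T$ whose vertex and edge spaces are trees. Hence it is connected and, by van Kampen's theorem, simply connected. ∎

**Lemma 3.2** *Let $C$ be admissible with the least possible number of orbits of squares. If an edge of $C$ lies in a square of $C$, then it lies in exactly two, and its stabiliser is trivial.*

*Proof.* Suppose first that an edge $\varepsilon$ lies in exactly one square $\sigma$ of $C$. If $g\varepsilon$ is a side of $\sigma$, then $g\sigma=\sigma$, and so $g\varepsilon=\varepsilon$. Thus each translate of $\sigma$ has exactly one side in the orbit of $\varepsilon$, and that side lies in no other square. Pushing in all these sides is a deformation retraction of $C$ onto an admissible subcomplex with fewer orbits of squares. So there is no such edge.

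Now let $\varepsilon$ be any edge lying in a square of $C$. By symmetry we may write $\varepsilon=e\times\{u'\}$, with $e$ an edge of $T$. The edges $e'$ with $e\times e'\subseteq C$ form a subgraph of $T'$. Let $L$ be its component containing $u'$. For a vertex $w$ of $L$, the edges of $L$ at $w$ correspond to the squares of $C$ containing $e\times\{w\}$. Hence $L$ has no vertex of valence one.

Let $Z$ be the stabiliser of $L$ in the cyclic group $F_e$. An element of $F$ taking one square of $e\times L$ to another lies in $Z$, so $L/Z$ is finite. Let $L_0\subseteq L$ be a vertex fixed by $Z$, or a line on which $Z$ acts freely. All of $L$ lies within a bounded distance of $L_0$. If $L\neq L_0$, a vertex farthest from $L_0$ would have valence one. Therefore $L=L_0$.

Since $L$ contains an edge, it is a line on which $Z$ acts freely. So $\varepsilon$ lies in exactly two squares. Its stabiliser is a subgroup of $Z$ fixing $u'$, and is therefore trivial. ∎

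We now cut $C$ open along the orbit of $p$.

**Proposition 3.3** *The intersection of two vertex groups of $F$ is a vertex group.*

*Proof.* Take $C$ as in Lemma 3.2. We regard the link in $C$ of a point $q\in Fp$ as a small sphere about $q$. It is a graph with a vertex for each edge at $q$ and an edge for each square at $q$.

Let $\Lambda$ be a component of this link. We claim that its stabiliser in $F_q$ is cyclic. By Lemma 3.2, $\Lambda$ is a point, a line or a circle. If it is a point, its stabiliser fixes an edge of $T$ or of $T'$, and so is cyclic. Otherwise the stabiliser acts freely on the vertices of $\Lambda$, again by Lemma 3.2. It then embeds in a finite or infinite dihedral group and, being torsion-free, is cyclic.

Define a bipartite graph $R$ whose vertices are the points of $Fp$ and the components of $C\setminus Fp$. For each pair $(q,\Lambda)$ as above, an edge joins $q$ to the component of $C\setminus Fp$ containing $\Lambda$. Cutting along the small spheres expresses $C$ as a graph of connected spaces over $R$. So $R$ is connected and $\pi_1(C)$ maps onto $\pi_1(R)$. Hence $R$ is a tree.

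The group $F$ acts on $R$ without inversions and with finite quotient. The edge stabilisers are cyclic by the claim, and the vertex $p$ has stabiliser $F_v\cap F_{v'}$. ∎

## 4 Dehn twists

Let $T$ be a cyclic $F$-tree with a chosen vertex $v$, and write $\bar e$ for the reverse of an oriented edge $e$. Suppose that we are given $z_e\in F_e$ for each oriented edge, with
$$z_{\bar e}=z_e^{-1},\qquad z_{ge}=gz_eg^{-1}\quad(g\in F).\tag{1}$$
For $g\in F$, take an edge path $e_1\dots e_r$ from $v$ to $gv$ and put
$$\theta(g)=z_{e_1}\cdots z_{e_r}\,g.$$
By (1), backtracking does not alter the product, so the choice of path is irrelevant. Once a path is chosen, we abbreviate $z_i=z_{e_i}$ and $w_i=z_1\cdots z_i$, with $w_0=1$.

**Lemma 4.1** *The map $\theta$ is an automorphism of $F$ which fixes every element of $F_v$.*

*Proof.* For $g\in F_v$ the empty path gives $\theta(g)=g$. A path from $v$ to $gv$, followed by the $g$-translate of a path from $v$ to $hv$, ends at $ghv$. With (1) this gives $\theta(gh)=\theta(g)\theta(h)$.

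Since $F$ is Hopfian, it remains to show that $\theta$ is onto. Let $e_1\dots e_r$ join $v$ to $gv$. As $z_i$ fixes $e_i$, the path $e_1\dots e_i\,(z_i\bar e_i)\dots(z_i\bar e_1)$ joins $v$ to $z_iv$. Hence
$$\theta(z_i)=w_i\,(z_iw_i^{-1}z_i^{-1})\,z_i=w_iw_{i-1}^{-1}.$$
So $w_r=\theta(z_r\cdots z_1)$, and $g=w_r^{-1}\theta(g)$ lies in the image of $\theta$. ∎

The next step is to choose the $z_e$ so that nothing else is fixed.

**Proposition 4.2** *Every pure vertex group of $F$ is 1-auto-fixed.*

*Proof.* Let $H=F_v$ be pure, and write $F=K*K'$ with $H\le K$ and $K$ of least rank. The subtree spanned by $Kv$ shows that $H$ is a pure vertex group of $K$. An automorphism of $K$ extends to $F$ by inverting each element of a basis of $K'$, and by normal forms the extension has the same fixed subgroup. So we may assume that $H$ lies in no proper free factor of $F$, and that $T$ is spanned by $Fv$.

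Now every edge $e$ has $F_e\neq1$. For otherwise, collapsing all edges outside the orbit of $e$ gives a tree with trivial edge stabilisers. The stabiliser of the image of $v$ is then a free factor containing $H$, and it is proper because $e$ separates two points of $Fv$.

Pick one edge from each orbit, orient it, and call these edges $f_1,\dots,f_m$. Writing $\|\cdot\|$ for cyclically reduced length, choose successively $z_{f_i}\in F_{f_i}$ with
$$\|z_{f_i}\|>\sum_{k<i}\|z_{f_k}\|.\tag{2}$$
In particular no $z_{f_i}$ is trivial. Edge stabilisers are abelian and there are no inversions, so (1) extends this choice consistently to all oriented edges. We claim that the resulting automorphism $\theta$ has $\operatorname{Fix}\theta=H$.

By Lemma 4.1, $H\le\operatorname{Fix}\theta$. Suppose that $\theta(g)=g$ with $g\notin H$, and let $e_1\dots e_r$ be the reduced path from $v$ to $gv$. Then $r\ge1$ and $w_r=1$. Consider the edges
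$$w_0e_1,\ w_1e_2,\ \dots,\ w_{r-1}e_r .$$
Since $w_{i-1}e_i=w_ie_i$, the $i$th and $(i+1)$st terms are the translates of $e_i$ and $e_{i+1}$ by $w_i$. So these edges form a reduced path from $v$ to $w_rgv=gv$, which must be $e_1\dots e_r$. Therefore $w_{i-1}$ and $w_i$ both fix $e_i$, for every $i$.

Let $j\geq1$ be least with $w_j=1$, and let $Z=\langle z\rangle$ be the maximal cyclic subgroup containing $F_{e_1}$. For $1\le i<j$ we have $1\ne w_i\in F_{e_i}\cap F_{e_{i+1}}$. Hence $F_{e_1},\dots,F_{e_j}$ all lie in $Z$. Also $Z\le H$, because $1\neq F_{e_1}\le H$ and $H$ is pure.

The unoriented edges $e_1,\dots,e_j$ lie in distinct orbits. Indeed, if $x$ carries one of them to another, then $xZx^{-1}\cap Z\neq1$, so $x\in Z\le H$. Thus $x$ preserves distance from $v$, and the two edges are the same.

Write $z_i=z^{n_i}$ for $i\le j$, so that $\|z_i\|=|n_i|\,\|z\|$. By (2), one of the $|n_i|$ exceeds the sum of the others. Hence $w_j=z^{n_1+\dots+n_j}\ne1$, a contradiction. ∎

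## 5 Auto-fixed subgroups of rank at least $n-1$

Two results of Martino and Ventura reduce the problem to a pair of automorphisms whose fixed subgroups have maximal rank.

**Theorem 5.1** ([MV2, Corollary 4.2]) *Every $S\subseteq\operatorname{Aut}(F)$ has a finite subset $S_0$ with $\operatorname{Fix}S_0=\operatorname{Fix}S$.*

**Theorem 5.2** ([MV1, Lemma 3.1]) *For $\phi,\psi\in\operatorname{Aut}(F)$, the group $\operatorname{Fix}\phi\cap\operatorname{Fix}\psi$ is a free factor of $\operatorname{Fix}(\phi\psi^k)$ for some integer $k$.*

**Theorem 5.3** *Every auto-fixed subgroup of $F_n$ of rank at least $n-1$ is 1-auto-fixed.*

*Proof.* By Theorem 5.1, such a subgroup has the form $H=\operatorname{Fix}\{\phi_1,\dots,\phi_m\}$. By Theorem 1.2, the rank of $\operatorname{Fix}\{\phi_1,\dots,\phi_i\}$ does not increase with $i$, so each of these ranks is at least $n-1$. By induction on $m$, it is therefore enough to treat $H=\operatorname{Fix}\phi\cap\operatorname{Fix}\psi$.

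Using Theorem 5.2, replace $\phi$ by some $\phi\psi^k$ so that $H$ is a free factor of $\operatorname{Fix}\phi$. Then replace $\psi$ by some $\psi\phi^l$ so that $H$ is also a free factor of $\operatorname{Fix}\psi$. Neither step changes $\langle\phi,\psi\rangle$, so neither changes $H$.

If $H$ equals $\operatorname{Fix}\phi$ or $\operatorname{Fix}\psi$, there is nothing more to prove. Otherwise both have rank greater than that of $H$, and hence equal to $n$. By Lemma 2.3 both are vertex groups, and by Proposition 3.3 so is $H$. Since $H$ is pure, it is 1-auto-fixed by Proposition 4.2. ∎

**Corollary 5.4** (Martino [M]) *For every $S\subseteq\operatorname{Aut}(F_3)$ there is $\chi\in\operatorname{Aut}(F_3)$ with $\operatorname{Fix}\chi=\operatorname{Fix}S$.*

*Proof.* Theorem 5.3 applies when $\operatorname{Fix}S$ has rank at least 2. If $\operatorname{Fix}S=\langle g\rangle\neq1$, then $g$ is not a proper power, by purity, and we take $\chi$ to be conjugation by $g$. If $\operatorname{Fix}S=1$, we let $\chi$ invert each element of a basis. ∎

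## 6 The conjecture in higher rank

We end by showing that some restriction on rank is needed. The construction applies twice a device from the example of Ould Houcine and Vallino [OV, Theorem 1.4]: a symmetry which preserves a word up to conjugacy extends over a further generator. Rigidity comes from the C-test words of Ivanov [I] and Lee [L]. We write $\sim$ for conjugacy.

**Theorem 6.1** ([L, Theorem and Lemmas 1 and 3]) *Let $n\geq 2$. There are words $W_2$ and $W_4$, in two and four letters, such that for tuples $X,Y$ in $F_n$ and $k=2,4$:*

*(i) $W_k(X)=1$ if and only if $X$ generates a cyclic group;*

*(ii) if $W_k(X)=W_k(Y)\ne1$, then $X$ and $Y$ are simultaneously conjugate;*

*(iii) if $W_2(X)\neq1$, then $W_2(X)$ is not a proper power and $W_2(X)^{-1}\ne W_2(Y)$.*

Let $n\ge7$, and let $a,b,x,y,s,t,z$ be part of a basis of $F_n$. For ordered pairs $P=(p_1,p_2)$ and $Q$ of elements of $F_n$, put
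$$u(P)=W_2\big(a,\,W_4(a,b,p_1,p_2)\big),\qquad h(P,Q)=u(P)^{100}u(Q)^{100}.$$
By (i), $W_4$ has exponent sum zero in each letter and $W_4(a,b,p_1,p_2)\neq 1$. So this element does not commute with $a$. Hence $u(P)$ is non-trivial, is not a proper power, and is not conjugate to any $u(Q)^{-1}$. If $u(P)\sim u(Q)$, then two applications of (ii) show that $(a,b,P)$ and $(a,b,Q)$ are simultaneously conjugate, and so $P=Q$.

**Lemma 6.2** *If $h(P,Q)\sim h(P',Q')$, then $\{P,Q\}=\{P',Q'\}$.*

*Proof.* Suppose not, and write the formal sum $P+Q-P'-Q'$ as $\sum c_RR\ne0$. Let $w_R$ be a cyclically reduced conjugate of $u(R)$, and let $w$ be a longest $w_R$ with $c_R\ne0$. Following Brooks [B], let $\beta(g)$ be the number of occurrences of $w^2$ in the reduced word $g$, less the number of occurrences of $w^{-2}$. Overlaps are allowed.

As $w$ is not a proper power, two occurrences of $w^2$ start at least $|w|$ letters apart. So at most two straddle a given point, and likewise for $w^{-2}$. Together with $\beta(g^{-1})=-\beta(g)$, this gives $|\beta(gg')-\beta(g)-\beta(g')|\le6$. Conjugation therefore changes $\beta$ by at most 12, and the hypothesis yields
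$$\Big|\sum c_R\,\beta(w_R^{100})\Big|\le 2\cdot6+5\cdot12=72 .$$

If $c_R\neq0$ and $w^{\pm2}$ occurs in $w_R^{100}$, then $w^{\pm 2}$ has periods $|w|$ and $|w_R|\le|w|$. A word with periods $k,l$ and length at least $k+l$ has period $\gcd(k,l)$ [FW]. Hence $|w_R|=|w|$ and $w_R\sim w^{\pm1}$, so the sign is positive and $w_R=w$. The sum is thus a non-zero multiple of $\beta(w^{100})=99$, a contradiction. ∎

**Theorem 6.3** *For $n\ge7$, there are $\sigma_1,\sigma_2\in\operatorname{Aut}(F_n)$ such that $\operatorname{Fix}\sigma_1\cap\operatorname{Fix}\sigma_2$ is not 1-auto-fixed.*

*Proof.* Put
$$h_1=h\big((x,y),(x^{-1},y^{-1})\big),\qquad h_2=h\big((x^{-1},y),(x,y^{-1})\big),$$
$$d_1=sh_1s^{-1},\qquad d_2=th_2t^{-1},\qquad h_3=h\big((d_1,d_2),(d_2,d_1)\big).$$
On $\langle a,b,x,y\rangle$, let $\sigma_1$ invert $x$ and let $\sigma_2$ invert $y$, each fixing the other three letters. We extend each $\sigma=\sigma_i$ to $F_n$, using the fact that $h(P,Q)\sim h(Q,P)$.

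There are $g_1,g_2\in\langle a,b,x,y\rangle$ with $\sigma(h_1)=g_1^{-1}h_2g_1$ and $\sigma(h_2)=g_2^{-1}h_1g_2$. Set $\sigma(s)=tg_1$ and $\sigma(t)=sg_2$, so that $\sigma$ exchanges $d_1$ and $d_2$. Then $\sigma(h_3)=g_3^{-1}h_3g_3$ for some $g_3\in\langle a,b,d_1,d_2\rangle$. Set $\sigma(z)=zg_3$, and fix any remaining basis elements. The group $H=\operatorname{Fix}\sigma_1\cap\operatorname{Fix}\sigma_2$ contains $a$, $b$ and $zh_3z^{-1}$, but none of $x$, $y$ and $d_1$.

Let $\chi$ be an automorphism fixing every element of $H$. Then $\chi(h(P,Q))=h(\chi P,\chi Q)$ for all $P,Q$, and $\chi(h_3)\sim h_3$. By Lemma 6.2, $\chi(d_1)$ is $d_1$ or $d_2$. In the second case $\chi(h_1)\sim h_2$, so by the same lemma $(\chi x,\chi y)$ is $(x^{-1},y)$ or $(x,y^{-1})$. Thus $\chi$ fixes one of $d_1$, $x$ and $y$, and $\operatorname{Fix}\chi\neq H$. ∎
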